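\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\newcommand{\va}{{\vec{a}}}
\newcommand{\vb}{{\vec{b}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{remark}
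\newtheorem{rmk}[thm]{Remark}

\title[The weighted TQFT for Quot schemes]{A short construction of the
weighted topological quantum field theory for Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goller showed that the Schubert intersection numbers on Quot schemes of general
vector bundles on curves form a weighted topological quantum field theory
(TQFT), which contains the quantum cohomology of the Grassmannian and Witten's
TQFT. We give a short proof. A single vanishing statement shows that the
matrices of an inclusion $E\subset V$ at finitely many points define a smooth
map on the framed Quot scheme, boundary included. Properness of Schubert
intersections and the gluing laws at both kinds of node then come from the
irreducibility of two varieties of matrices. The proof needs no stratification
of the boundary, no passage to large degree, no localization, and no previous
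theorem about quantum cohomology.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, fix positive integers $r$ and $s$, and put $N=r+s$. Given a
vector bundle $V$ of rank $N$ and degree $d$ on a smooth projective curve $C$
of genus $g$, write $Q_{e,V}$ for the Quot scheme of subsheaves $E\subset V$ of
rank $r$ and degree $-e$. Its expected dimension is
\[
  rd+Ne-rs(g-1).
\]
We put $Q_V=\bigsqcup_e Q_{e,V}$, so an integral over $Q_V$ is a sum over $e$.

Let $G=\Gr(r,\CC^N)$ and $H=H^*(G,\CC)$. Each Schubert class $\sigma_\va\in H$
has a counterpart $\bar\sigma_\va$ on $Q_V$, obtained by imposing the Schubert
condition on $E$ at a point of $C$. For a list $\ua=(\va_1,\dots,\va_m)$ of
partitions, we write $\ua^c$ for the list of complementary partitions and set
\[
  \sigma_{\ua}=\sigma_{\va_1}\otimes\dots\otimes\sigma_{\va_m},\qquad
  \bar\sigma_{\ua}=\bar\sigma_{\va_1}\cdots\bar\sigma_{\va_m}.
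\]

\subsection{Motivation}

The space $H$ underlies two well-known TQFTs. One is given by the small quantum
product and the Poincar\'e pairing. The other is due to Witten \cite{Wit95} and
has the Verlinde numbers as its closed invariants. In the form given to it by
Marian and Oprea \cite{MO10}, its maps $H^{\otimes m}\to H^{\otimes n}$ are
virtual integrals for the trivial bundle:
\begin{equation}\label{eq:witten}
  F(g)_m^n(\sigma_{\ua})=\sum_{\ub}
  \Big(\int_{[Q_{\OO_C^N}]^{\mathrm{vir}}}
  \bar\sigma_{\ua}\,\bar\sigma_{\ub}\,\bar\sigma_{1^r}^{\,r(g+n)+s}\Big)
  \sigma_{\ub^c}.
\end{equation}
Goller \cite{Gol17} unified the two by means of the maps
\begin{equation}\label{eq:maps}
  F(g|d)_m^n(\sigma_{\ua})=\sum_{\ub}
  \Big(\int_{Q_V}\bar\sigma_{\ua}\,\bar\sigma_{\ub}\Big)\sigma_{\ub^c}.
\end{equation}
Here $V$ is a general stable bundle of degree $d$, and the integral is against
the ordinary fundamental class. As in \cite{Gol17}, ``stable'' is to be read as
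``balanced'' for $g=0$ and as ``semistable'' for $g=1$.

\subsection{Earlier work}

There are two established ways to obtain gluing laws for such integrals.

The first is degeneration. Bertram \cite{Ber94} used an irreducible nodal curve
to lower the genus when $V$ is trivial and $e\gg0$, and he treated genus $0$ in
\cite{Ber97}; see also \cite{ST97}. Goller embeds $Q_{e,V}$ in a Quot scheme of
the trivial bundle in large degree, where \cite{PR03} applies, and degenerates
to a reducible curve. Most of the work in \cite{Ber94} and \cite{Gol17}
concerns the boundary, where $E$ is not a subbundle. In \cite{Gol17} the
boundary is stratified and excess intersections are bounded by induction on
$e$, first for smooth curves and then again for nodal curves.

The second is to evaluate every integral by the Vafa--Intriligator formula,
which Marian and Oprea \cite{MO07} proved by virtual localization. Holla
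\cite{Hol04} used this formula to count the points of finite Quot schemes of
general bundles. The work then lies in computing and summing the contributions
of products of symmetric powers of $C$. Properness of the Schubert varieties
requires a separate argument.

\subsection{The weighted TQFT}

We also degenerate, but we do not need to study the boundary separately. Call
$V$ \emph{good} if there is no nonzero $\theta\colon V\to V\otimes\omega_C$
with $\theta^2=0$. A general stable bundle is good (Lemma \ref{l:good}), so the
following statement includes the Main Theorem of \cite{Gol17}.

\begin{main}
For good $V$, every $Q_{e,V}$ is empty or smooth of the expected dimension, and
the maps \eqref{eq:maps} depend on $(C,V)$ only through $g$ and $d$. Moreover:
\begin{enumerate}
\item[(a)] These maps form a weighted TQFT.
\item[(b)] The maps $F(g|0)_m^n$ form the quantum cohomology TQFT, and the maps
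$F(g|s(g-1+n))_m^n$ form Witten's TQFT.
\end{enumerate}
\end{main}

\begin{maincor}
Let $V$ be good and put $\Delta=\sum_\vb\sigma_\vb*\sigma_{\vb^c}$. With all
powers taken in the quantum product $*$,
\[
  \int_{Q_V}\bar\sigma_{\va_1}\cdots\bar\sigma_{\va_k}
  =\int_G\sigma_{\va_1}*\dots*\sigma_{\va_k}*\Delta^{g}*\sigma_{1^r}^{-d}.
\]
For $k=0$ this counts the points of a Quot scheme of expected dimension $0$.
\end{maincor}

\begin{proof}[Sketch of proof of Main Theorem (a)]
After a choice of bases, the inclusion $E\subset V$ gives an $N\times r$ matrix
at each marked point. We show that these matrices are smooth functions of $E$
and the bases, in the sense that they define a smooth morphism. So a condition
that defines an irreducible variety of matrices, whose general member is
injective, has the expected codimension on $Q_{e,V}$ and has no component along
which the rank drops at a marked point.

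Schubert conditions are of this kind. So is the condition for $E$ to descend
when two points $p,q$ are identified, once it is phrased as the choice of an
$r$-plane $K\subset E|_p\oplus E|_q$ on which the two maps to $V|_p\cong V|_q$
agree. The pairs $(E,K)$ therefore map birationally onto the whole Quot scheme
of the nodal curve. By the Porteous formula, their class in $Q_{e,V}$ is
$\sum_\vb\bar\sigma_\vb\,\bar\sigma_{\vb^c}$. Smoothing the node gives the
gluing law, whether or not the node separates the curve.
\end{proof}

Several ingredients are borrowed. Goodness is a weakening of the very stability
of Drinfeld and Laumon \cite{Lau88}. The generic smoothness argument of Lemma
\ref{l:good}, and its consequence that Quot schemes of general bundles are
unobstructed, are well known; compare \cite{Lau88,Hol04}. Corollary
\ref{c:transverse} follows Kleiman's method \cite{Kle74}. The pairs $(E,K)$ are
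Bhosle's generalized parabolic bundles \cite{Bho92}, which Narasimhan and
Ramadas \cite{NR93} used to factorize spaces of theta functions. The plan of
degenerating the Quot scheme is that of \cite{Ber94} and \cite{Gol17}. Related
counts of subbundles on singular curves appear in \cite{Bel08} and
\cite{Deb26}. To our knowledge, the new points are the smoothness of the matrix
map in Proposition \ref{p:smooth} and its use, together with the pairs $(E,K)$,
in place of the boundary estimates.

\subsection*{Plan of paper}

In \S\ref{s:tqft} we reduce the TQFT axioms to three identities. In
\S\ref{s:three} we deduce part (b) and the Main Corollary from part (a) and the
properties listed below. The later sections do not depend on \S\ref{s:three}.
Standard facts are stated in \S\ref{s:background}, the listed properties are
proved in \S\ref{s:general}, and part (a) is proved in \S\ref{s:nodal}.

\subsection*{Summary of good properties of Quot schemes}

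The following hold for all good $V$ and all $e$.
\begin{enumerate}
\item[(P1)] $Q_{e,V}$ is unobstructed, hence empty or smooth of the expected
dimension (Proposition \ref{p:smooth}).
\item[(P2)] $\bar\sigma_\va$ is the Schur class $S_\va(\cE|_x^\vee)$, where
$\cE|_x$ is the universal subsheaf at any point $x\in C$ (Proposition
\ref{p:schubert}).
\item[(P3)] A top intersection number of the classes $\bar\sigma_\va$ is the
number of subbundles satisfying general Schubert conditions at distinct points,
and this number is finite (Proposition \ref{p:schubert}).
\item[(P4)] These numbers depend on $(C,V)$ only through $g$ and $d$ (Lemma
\ref{l:invariance}).
\end{enumerate}

\section{Background on quantum cohomology and TQFTs}\label{s:tqft}

\subsection{Quantum Schubert calculus}

All partitions have the form $s\ge a_1\ge\dots\ge a_r\ge0$. We put
$|\va|=\sum a_i$ and $\va^c=(s-a_r,\dots,s-a_1)$. The classes $\sigma_\va$ of
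the Schubert varieties $W_\va\subset G$ form a basis of $H$, and the
$\sigma_{\va^c}$ form the dual basis for the Poincar\'e pairing
$\langle\,,\rangle$.

The \emph{quantum product}, with the quantum parameter set to $1$, is defined
as follows. If $|\va_1|+|\va_2|+|\va_3|=Ne+rs$ for some $e\ge0$, then
$\langle\sigma_{\va_1}*\sigma_{\va_2},\sigma_{\va_3}\rangle$ is the number of
maps $\PP^1\to G$ of degree $e$ that send $0,1,\infty$ into general translates
of $W_{\va_1},W_{\va_2},W_{\va_3}$. Otherwise it is $0$. We use only this
definition. Associativity will be a consequence of the proof.

\subsection{Topological quantum field theories}

A \emph{TQFT} is a symmetric monoidal functor from oriented two-dimensional
cobordisms to vector spaces. Cutting surfaces into elementary pieces shows that
it is determined by its product and its pairing. In a \emph{weighted TQFT},
every connected component of a cobordism carries an integer. These integers add
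when components are glued, and identity morphisms have weight $0$.

\begin{lem}\label{l:axioms}
Let $I_{g,d}(\ua)$ be numbers, symmetric in the entries of $\ua$, such that
\begin{align}
  I_{0,0}(\va,\vb)&=\delta_{\va^c,\vb}\,,\tag{T1}\\
  I_{g_1+g_2,d_1+d_2}(\ua_1,\ua_2)
    &=\sum_\vb I_{g_1,d_1}(\ua_1,\vb)\,I_{g_2,d_2}(\ua_2,\vb^c),\tag{T2}\\
  I_{g+1,d}(\ua)&=\sum_\vb I_{g,d}(\ua,\vb,\vb^c).\tag{T3}
\end{align}
Then the maps $\sigma_{\ua}\mapsto\sum_{\ub}I_{g,d}(\ua,\ub)\,\sigma_{\ub^c}$
form a weighted TQFT.
\end{lem}

\begin{proof}
Assign tensor products to disconnected cobordisms. By symmetry this is
compatible with permuting circles, and by (T1) the cylinder of weight $0$ acts
as the identity. A matrix entry of a composition is a sum over labels
$\vb,\vb^c$ on each pair of circles to be glued. Carry out these sums one at a
time, using (T2) if the two circles currently lie on different components and
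(T3) if they lie on the same one. The result is the matrix entry of the glued
cobordism.
\end{proof}

\begin{rmk}
Identity (T3) does not follow formally from the other two, since multiplying
$I_{g,d}$ by $2^g$ preserves (T1) and (T2). The degeneration in \cite{Gol17}
corresponds to (T2), and the one in \cite{Ber94} to (T3). Proposition
\ref{p:gluing} gives both.
\end{rmk}

From now on $I_{g,d}(\ua)=\int_{Q_V}\bar\sigma_{\ua}$, where $V$ is a good
bundle of degree $d$ on a smooth connected curve of genus $g$.

\section{Explicit descriptions of the three TQFTs}\label{s:three}

In this section we assume Main Theorem (a) and (P1)--(P4).

\subsection{The quantum cohomology TQFT}

The trivial bundle on $\PP^1$ is good, and its rank $r$ subbundles are the maps
$\PP^1\to G$. Hence $F(0|0)_2^1=*$ by (P3). Since $F(0|0)_1^1$ is the identity,
$F(0|0)_2^0$ is the Poincar\'e pairing. So the maps of weight $0$ form the
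quantum cohomology TQFT. In particular $F(0|0)_k^1$ is the $k$-fold quantum
product, $F(0|0)_1^0=\int_G$, and $F(1|0)_1^1$ is quantum multiplication by
$\Delta$.

\subsection{The weighted TQFT}

\begin{lem}\label{l:weight}
In quantum cohomology, $\sigma_{1^r}^N=1$ and $\sigma_{1^r}^s=\sigma_{s^r}$.
The operator $F(0|d)_1^1$ is quantum multiplication by $\sigma_{1^r}^{-d}$.
\end{lem}

\begin{proof}
On $\PP^1$, let $V=\OO^{N-1}\oplus\OO(-x)\subset\OO^N$. Then $Q_{e,V}$ is the
zero scheme in $Q_{e,\OO^N}$ of the last coordinate $\cE|_x\to\OO$. It has
codimension $r$ by (P1), so its class is $c_r(\cE|_x^\vee)=\bar\sigma_{1^r}$.
By (P2) we get $I_{0,-1}(\va,\vb)=I_{0,0}(\va,1^r,\vb)$. Thus $F(0|{-1})_1^1$
is multiplication by $\sigma_{1^r}$, and additivity of weights gives the
formula for all $d$.

Twisting by $\OO(-1)$ identifies $Q_{\OO^N}$ with $Q_{\OO(-1)^N}$ and preserves
the classes $\bar\sigma_\va$, so $\sigma_{1^r}^N=1$. Finally, Schur polynomials
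in $r$ variables satisfy $S_{1^r}^s=S_{s^r}$. Therefore
$F(0|0)_s^1(\sigma_{1^r}^{\otimes s})=F(0|0)_1^1(\sigma_{s^r})=\sigma_{s^r}$.
\end{proof}

The Main Corollary now follows from the decomposition
\[
  F(g|d)_k^0=F(0|0)_1^0\circ F(0|d)_1^1\circ\big(F(1|0)_1^1\big)^g
  \circ F(0|0)_k^1.
\]

\subsection{Witten's TQFT}

A connected cobordism with Euler characteristic $\chi$ has
$g-1+n=(n-m-\chi)/2$. This quantity adds under gluing and vanishes on the
identity cylinder, so the maps $F(g|s(g-1+n))_m^n$ form a TQFT. Its product is
$F(0|0)_2^1=*$, and its pairing is
\[
  F(0|{-s})_2^0(\alpha\otimes\beta)=\int_G\alpha*\beta*\sigma_{1^r}^s
  =\langle\alpha*\beta,\sigma_{s^r}\rangle.
\]
In genus $0$ the virtual classes in \eqref{eq:witten} are fundamental classes,
by (P1). So Witten's TQFT has product
$\alpha*\beta*\sigma_{1^r}^N=\alpha*\beta$ and pairing
$\int_G\alpha*\beta*\sigma_{1^r}^s$. The two TQFTs are therefore equal, and
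Main Theorem (b) follows.

\begin{rmk}
One can also compare \eqref{eq:witten} with \eqref{eq:maps} without knowing
that \eqref{eq:witten} is a TQFT. The virtual class is constructed in families
\cite[\S2]{MO07}, and $\OO_C^N$ deforms to a good bundle. So the virtual
integrals in \eqref{eq:witten} are values of $I_{g,0}$. By the Main Corollary,
the factor $\bar\sigma_{1^r}^{\,r(g+n)+s}$ changes the weight to $-r(g+n)-s$,
which is congruent to $s(g-1+n)$ modulo $N$.
\end{rmk}

\section{Background on Quot schemes}\label{s:background}

\subsection{Schubert varieties on Quot schemes}\label{ss:schubert}

We write $E|_x$ for the fiber of a sheaf at $x$, and $f_x\colon E|_x\to V|_x$
for the map induced by an inclusion $f\colon E\to V$. The universal subsheaf
restricts on $\{x\}\times Q_{e,V}$ to a vector bundle $\cE|_x$ of rank $r$.

Given a full flag $L_\bullet$ in $V|_x$, the \emph{Schubert variety}
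$\overline W_\va(x)\subset Q_{e,V}$ is the determinantal subscheme defined by
\begin{equation}\label{eq:schubert}
  \dim\ker\big(E|_x\to V|_x/L_{s+i-a_i}\big)\ge i\qquad(1\le i\le r).
\end{equation}
Its class, for a general flag, is $\bar\sigma_\va$. Write $S_\va(\mathcal R)$
for the Schur polynomial in the Chern roots of a bundle $\mathcal R$. We use
two classical formulas.

\begin{enumerate}
\item[(S1)] (Kempf--Laksov \cite{KL74}, \cite[\S14.3]{Ful98}.) If $Q_{e,V}$ is
smooth and $\overline W_\va(x)$ is empty or of pure codimension $|\va|$, then
its class is $S_\va(\cE|_x^\vee)$.
\item[(S2)] Let $\mathcal R,\mathcal R'$ be bundles of rank $r$ on a smooth
variety. Let $\pi$ be the projection of the Grassmann bundle
$\Gr(r,\mathcal R\oplus\mathcal R')$ and $\cK$ its tautological subbundle. Then
\[
  \pi_*\big(c_r(\cK^\vee)^N\big)
  =S_{s^r}\big((\mathcal R\oplus\mathcal R')^\vee\big)
  =\sum_\vb S_\vb(\mathcal R^\vee)\,S_{\vb^c}(\mathcal R'^\vee).
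\]
The first equality is the Porteous formula \cite[\S14.4]{Ful98}. The second is
the addition formula for Schur polynomials \cite[I.5]{Mac95}, applied to a
rectangle.
\end{enumerate}

\subsection{Deformations}

We also use the following standard facts.

\begin{enumerate}
\item[(D1)] \cite[\S2.2]{HL10}. Consider the relative Quot scheme of a vector
bundle on a flat projective family of curves over $B$. At a point $E\subset V$,
the tangent space to the fiber is $\Hom(E,V/E)$. If $\Ext^1(E,V/E)=0$, then the
Quot scheme is smooth over $B$ at that point.
\item[(D2)] The stack of bundles of rank $N$ and degree $d$ on a smooth
connected projective curve is smooth and irreducible \cite{Hof10}. By
\cite{DM69}, the same then holds for the stack $\mathfrak M_{g,d}$ of pairs
$(C,V)$ with $C$ of genus $g$. This stack is dense in the stack of pairs in
which $C$ may have nodes, since nodes can be smoothed and deformations of
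bundles on curves are unobstructed.
\item[(D3)] \cite[\S10.2]{Ful98}. In a flat projective family over a smooth
connected base, a polynomial in the Chern classes of bundles on the total space
has the same integral over every fiber.
\end{enumerate}

\section{Quot schemes of general vector bundles}\label{s:general}

\subsection{General bundles are good}

\begin{lem}\label{l:good}
The good pairs form a dense open substack of $\mathfrak M_{g,d}$. On every
smooth connected projective curve, a general stable bundle is good.
\end{lem}

\begin{proof}
In a family of pairs, the nonzero $\theta$ up to scale are parametrized by a
scheme that is projective over the base. The condition $\theta^2=0$ is closed,
so goodness is open.

Fix $C$, and let $T$ be a connected smooth chart of the stack of bundles on
$C$. The pairs $(t,E)$, with $E$ a subbundle of $V_t$ of any rank, are
parametrized by countably many smooth varieties, namely the strata of open
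subsets of relative Quot schemes. By generic smoothness, a very general
$t\in T$ is a regular value of all their projections to $T$. Put $V=V_t$. Then
every subbundle $E\subset V$ extends to every first-order deformation of $V$,
which means that
\[
  H^1(\sEnd V)\to H^1(\sHom(E,V/E))
\]
is zero. This map is also surjective, because $C$ is a curve. By Serre duality,
$\Hom(V/E,E\otimes\omega_C)=0$. If $\theta^2=0$, we take $E=\ker\theta$ and
conclude that $\theta=0$. So $V$ is good.

By (D2) this proves the first claim, and the second for $g\ge2$. A balanced
bundle on $\PP^1$ has $\Hom(V,V(-2))=0$. A general semistable bundle in genus
$1$ is a sum of pairwise nonisomorphic stable bundles of equal slope
\cite{Tu93}, so $\End V$ is a product of copies of $\CC$.
\end{proof}

\subsection{The map to matrices}

In this subsection $C$ is smooth and projective but may be disconnected.
Subsheaves are required to have rank $r$ on every component, and degrees are
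total degrees.

Fix $Q=Q_{e,V}$ and a finite set $D\subset C$. Let $\hat Q\to Q$ be the
principal $\GL_r^D$-bundle of bases $\psi_x\colon\CC^r\cong E|_x$ for $x\in D$.
Let $\Phi\cong\GL_N^D$ be the variety of bases $\phi_x\colon V|_x\cong\CC^N$
for $x\in D$. Put $M=\Hom(\CC^r,\CC^N)$ and define
\[
  \mu\colon\hat Q\times\Phi\to M^D,\qquad
  (E,\psi,\phi)\mapsto(\phi_xf_x\psi_x)_{x\in D}.
\]

\begin{prop}\label{p:smooth}
Let $V$ be good.
\begin{enumerate}
\item[(a)] $\Ext^1(E,V/E)=0$ at every point of $Q$. Hence $Q$ is empty or
smooth of dimension $rd+Ne+rs\chi(\OO_C)$.
\item[(b)] The morphism $\mu$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a point $E$ of $Q$. Let $\mathcal A$ and $\mathcal T$ be the image and
cokernel of the natural map $\sEnd V\to\sHom(E,V/E)$, so that
\[
  0\to\mathcal A\to\sHom(E,V/E)\to\mathcal T\to0
\]
is exact. The sheaf $\mathcal T$ vanishes wherever $E$ is a subbundle, so it
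has finite support.

We claim that $H^1(\mathcal A)=0$. By Serre duality, we must show that every
map $\mathcal A\to\omega_C$ is zero. Its composition with the surjection
$\sEnd V\to\mathcal A$ has the form $u\mapsto\operatorname{tr}(\theta u)$ for
some $\theta\colon V\to V\otimes\omega_C$. At each generic point of $C$, we
have $\operatorname{tr}(\theta u)=0$ for all $u$ preserving $E$. There $\theta$
must kill $E$ and have image in $E\otimes\omega_C$. So $\theta^2=0$, and
$\theta=0$ because $V$ is good. This proves the claim.

It follows that $H^1(\sHom(E,V/E))=0$, which gives (a) by (D1) and
Riemann--Roch. It also follows that both maps
\begin{equation}\label{eq:onto}
  \Hom(E,V/E)\to H^0(\mathcal T)\to\bigoplus_{x\in D}\mathcal T|_x
\end{equation}
are surjective.

For (b), we show that $d\mu$ is surjective at $(E,\psi,\phi)$. Use the bases to
identify its target with $\bigoplus_x\Hom(E|_x,V|_x)$. Varying only the bases
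produces the subspace
\[
  \bigoplus_{x\in D}\big(f_x\circ\End(E|_x)+\End(V|_x)\circ f_x\big).
\]
The quotient by this subspace is $\bigoplus_x\mathcal T|_x$, because
$\mathcal T$ is the cokernel of $\sEnd E\oplus\sEnd V\to\sHom(E,V)$ and taking
fibers is right exact. A tangent vector $h\in\Hom(E,V/E)$ to $Q$ deforms $f$
near $x$ to $f+\epsilon\tilde h$, where $\tilde h\colon E\to V$ is a local lift
of $h$. So the map that $d\mu$ induces from the tangent space of $Q$ to this
quotient is \eqref{eq:onto}, which is surjective.
\end{proof}

\begin{cor}\label{c:transverse}
Let $V$ be good. Let $Y$ be an irreducible scheme of finite type over $M^D$,
and let $Y^\circ\subset Y$ be a nonempty smooth open subscheme. For general
$\phi\in\Phi$, the fiber product $\hat Q\times_{M^D}Y$ formed using
$\mu(\,\cdot\,,\phi)$ is empty or of pure dimension
\[
  \dim\hat Q+\dim Y-\dim M^D,
\]
and its part over $Y^\circ$ is smooth and dense.
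\end{cor}

\begin{proof}
The scheme $X=(\hat Q\times\Phi)\times_{M^D}Y$ is smooth over $Y$ of relative
dimension $\dim\hat Q+\dim\Phi-\dim M^D$. So $X$ is pure-dimensional, and the
preimage $X^\circ$ of $Y^\circ$ is smooth and dense. Over a general $\phi$, the
fiber of $X$ is empty or of pure dimension $\dim X-\dim\Phi$, the fiber of
$X\setminus X^\circ$ has smaller dimension, and the fiber of $X^\circ$ is
smooth by generic smoothness.
\end{proof}

\subsection{Intersections of Schubert varieties are proper}

Let $C$ be connected again, and let $U\subset Q=Q_{e,V}$ be the open set of
subbundles.

\begin{prop}\label{p:schubert}
Let $V$ be good, let $x_1,\dots,x_k\in C$ be distinct, and define
$W=\bigcap_j\overline W_{\va_j}(x_j)$ using general flags. Then $W$ is empty or
generically reduced of pure codimension $\sum|\va_j|$, and $W\cap U$ is dense
in $W$. Consequently:
\begin{enumerate}
\item[(a)] $\bar\sigma_\va=S_\va(\cE|_x^\vee)$, and this class does not depend
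on $x$.
\item[(b)] If $\sum|\va_j|=\dim Q$, then $W$ is a finite reduced subscheme of
$U$ with $\int_Q\bar\sigma_{\va_1}\cdots\bar\sigma_{\va_k}$ points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega_\va\subset M$ be the subscheme defined by \eqref{eq:schubert} for
the standard flag of $\CC^N$. A matrix $A$ lies in $\Omega_\va$ exactly when
some full flag $R_\bullet$ of $\CC^r$ satisfies
$A(R_i)\subset\CC^{s+i-a_i}$ for all $i$. Such pairs $(R_\bullet,A)$ form a
vector bundle over the flag variety, so $\Omega_\va$ is irreducible. The
injective matrices in $\Omega_\va$ form a $\GL_r$-bundle over $W_\va\subset G$.
Hence $\Omega_\va$ has codimension $|\va|$, and it has a nonempty smooth open
subset $\Omega_\va^\circ$ consisting of injective matrices.

Apply Corollary \ref{c:transverse} to $Y=\prod\Omega_{\va_j}$ and
$Y^\circ=\prod\Omega_{\va_j}^\circ$. The fiber product is the preimage of $W$
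in $\hat Q$. So $W$ has the stated codimension and is generically reduced.
Moreover $W\cap Q'$ is dense in $W$, where $Q'\subset Q$ is the open set on
which all $f_{x_j}$ are injective.

The noninjective matrices have codimension $s+1$ in $M$. By Proposition
\ref{p:smooth}(b) with $D=\{x\}$, the locus in $Q$ where $f_x$ is not injective
is empty or of codimension $s+1$. Letting $x$ vary, we see that $Q\setminus U$
has codimension at least $s\ge1$. Now $W\cap Q'$ is the preimage of a general
translate of $\prod W_{\va_j}$ under the evaluation map $Q'\to G^k$. By
Kleiman's theorem \cite{Kle74}, it meets each component of $Q'\setminus U$ in
codimension $\sum|\va_j|$ or not at all. Therefore $W\cap U$ is dense in $W$.

Part (a) follows from the case $k=1$, from (S1), and from the connectedness of
$C$. Part (b) follows because a reduced point of a proper intersection on a
smooth variety has intersection multiplicity one.
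\end{proof}

\begin{lem}\label{l:invariance}
The integral $\int_{Q_{e,V}}\bar\sigma_{\ua}$ is the same for all good pairs in
$\mathfrak M_{g,d}$.
\end{lem}

\begin{proof}
Over a family of good pairs the relative Quot scheme is projective, and it is
smooth by Proposition \ref{p:smooth}(a) and (D1). \'Etale locally on the base,
the family of curves has a section $x$. So the integral is locally constant, by
Proposition \ref{p:schubert}(a) and (D3). The stack of good pairs is connected
by (D2) and Lemma \ref{l:good}.
\end{proof}

\section{Quot schemes on nodal curves}\label{s:nodal}

Let $C_0$ be a connected projective curve of arithmetic genus $g$ whose only
singularity is a node $o$. Let $C$ be its normalization, which has one or two
components, and let $p,q\in C$ be the points over $o$. We identify sheaves on
$C$ with their direct images on $C_0$. A sheaf on $C_0$ with rank $k$ on every
component has degree $\chi-k(1-g)$.

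Fix an integer $e$ and a good bundle $V$ on $C$ of total degree $d$. Put
\[
  Q=Q_{e,V},\qquad \delta=rd+Ne-rs(g-1).
\]
Since $\chi(\OO_C)=2-g$, the scheme $Q$ is empty or smooth of dimension
$\delta+rs$.

Choose general bases $\phi_p$ and $\phi_q$ of $V|_p$ and $V|_q$. The sections
$v$ of $V$ with $\phi_pv(p)=\phi_qv(q)$ form a vector bundle $V_0$ of degree
$d$ on $C_0$. Let $Q_0$ be the Quot scheme of subsheaves $E_0\subset V_0$ that
have degree $-e$ and rank $r$ on every component. Let $Q_0^\circ$ be the open
subscheme where $V_0/E_0$ is locally free at $o$.

\subsection{Structure of Quot schemes on nodal curves}

Let $\pi\colon\Gr(r,\cE|_p\oplus\cE|_q)\to Q$ be the Grassmann bundle of
$r$-planes $K\subset E|_p\oplus E|_q$. Let $Z$ be the zero scheme of
\[
  (\phi_pf_p,\,-\phi_qf_q)\colon\cK\to\CC^N\otimes\OO,
\]
and let $Z^\circ\subset Z$ be the open subscheme where $f_p$ and $f_q$ are
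injective.

\begin{lem}\label{l:Z}
The scheme $Z$ is empty or of pure dimension $\delta$, the subscheme $Z^\circ$
is smooth and dense, and
\[
  \pi_*[Z]=\sum_\vb S_\vb(\cE|_p^\vee)\,S_{\vb^c}(\cE|_q^\vee).
\]
\end{lem}

\begin{proof}
The variety
\[
  Y=\{(A,A',K)\in M^2\times\Gr(r,\CC^{2r})\mid (A,-A')K=0\}
\]
is a vector bundle of rank $Nr$ over $\Gr(r,\CC^{2r})$. So it is smooth and
irreducible of dimension $Nr+r^2=\dim M^2-rs$. The open set $Y^\circ$ where $A$
and $A'$ are injective is nonempty, since we may take $A=A'$ and $K$ the
diagonal. As $\hat Q\times_{M^2}Y=\hat Q\times_QZ$, Corollary
\ref{c:transverse} with $D=\{p,q\}$ gives the first two claims. In particular
$Z$ has codimension $Nr$ in the Grassmann bundle. Hence
$[Z]=c_r(\cK^\vee)^N$, and (S2) applies.
\end{proof}

\begin{lem}\label{l:rho}
The formula
\[
  \rho(E,K)=\ker\big(E\to(E|_p\oplus E|_q)/K\big)
\]
defines a surjective morphism $\rho\colon Z\to Q_0$, which restricts to an
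isomorphism $Z^\circ\to Q_0^\circ$. Hence $Q_0^\circ$ is dense in $Q_0$, it is
empty or smooth of dimension $\delta$, and $\rho_*[Z]=[Q_0]$.
\end{lem}

\begin{proof}
On $C_0\times Z$ the formula defines the kernel of a surjection between sheaves
that are flat over $Z$. This kernel is flat and commutes with base change. Its
fibers have Euler characteristic $\chi(E)-r$, hence degree $-e$. By the
definition of $Z$ it maps to $V_0$. This map is injective on each fiber, so its
cokernel is flat. Thus $\rho$ is a morphism.

On $Z^\circ$, the plane $K$ meets both $E|_p$ and $E|_q$ trivially. So it is
the graph of an isomorphism $E|_p\cong E|_q$ compatible with the gluing of $V$,
and $\rho(E,K)$ is a subbundle of $V_0$ near $o$. The inverse morphism on
$Q_0^\circ$ pulls $E_0$ back to a subsheaf $E\subset V$ and takes for $K$ the
graph of $E|_p=E_0|_o=E|_q$.

For surjectivity, let $E_0$ be any point of $Q_0$ and put
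$E'=\OO_C\cdot E_0\subset V$. The ideal of the node is
$\mathfrak m=\OO_C(-p-q)$, so
\[
  E'(-p-q)=\mathfrak mE_0\subset E_0.
\]
Since $E_0$ generates $E'$, the map $E_0\to E'|_q$ is surjective. Its kernel
$E''$ lies between $E'(-p-q)$ and $E'(-q)$. As $\OO_C$ acts by scalars on the
quotient of these two sheaves, $E''$ is an $\OO_C$-module. A section of $E''$,
viewed in $V$, vanishes at $q$. It also vanishes at $p$, because it lies in
$V_0$. So $E=E''(p+q)$ is a subsheaf of $V$, and
\[
  E(-p-q)=E''\subset E_0\subset E'\subset E.
\]
Now $K=E_0/E''\cong E'|_q$ is an $r$-plane in $E/E''=E|_p\oplus E|_q$. We have
$\chi(E)=\chi(E_0)+r$, so $E$ has degree $-e$. The pair $(E,K)$ lies in $Z$
because $E_0\subset V_0$, and $\rho(E,K)=E_0$.

The remaining claims follow from Lemma \ref{l:Z}.
\end{proof}

\subsection{Smoothing the node}

\begin{prop}\label{p:gluing}
Let $V'$ be a good bundle of degree $d$ on a smooth connected curve of genus
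$g$, and let $x_1,\dots,x_k\in C\setminus\{p,q\}$. Then
\[
  \int_{Q_{e,V'}}\bar\sigma_{\va_1}\cdots\bar\sigma_{\va_k}
  =\sum_\vb\int_{Q_{e,V}}S_\vb(\cE|_p^\vee)\,S_{\vb^c}(\cE|_q^\vee)
   \prod_jS_{\va_j}(\cE|_{x_j}^\vee).
\]
\end{prop}

\begin{proof}
By (D2) and Lemma \ref{l:good}, there is a family of pairs over a smooth
connected pointed curve $(B,0)$ whose fiber over $0$ is $(C_0,V_0)$ and whose
other fibers are good bundles on smooth curves. After passing to an \'etale
neighborhood of $0$, we may assume that the family is projective and that the
$x_j$ extend to sections. By Lemma \ref{l:invariance}, we may take $V'$ to be
one of the fibers.

Let $\cQ\to B$ be the relative Quot scheme of subsheaves that have degree $-e$
and rank $r$ on every component. The universal subsheaf is locally free away
from the node, so the rank condition is open and closed. Hence $\cQ$ is
projective over $B$. Its special fiber is $Q_0$, and it is smooth over
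$B\setminus\{0\}$.

We claim that $\cQ\to B$ is also smooth along $Q_0^\circ$. At such a point
$E_0$ is locally free, and Riemann--Roch gives
$\chi(\sHom(E_0,V_0/E_0))=\delta$. By Lemma \ref{l:rho}, the tangent space
$\Hom(E_0,V_0/E_0)$ has dimension $\delta$ as well. So
$\Ext^1(E_0,V_0/E_0)=0$, and (D1) proves the claim.

The closure of $\cQ|_{B\setminus\{0\}}$ in $\cQ$ is flat over $B$. By the
claim, its special fiber is a closed subscheme of $Q_0$ that contains the dense
open subscheme $Q_0^\circ$. So this fiber has fundamental cycle
$[Q_0]=\rho_*[Z]$. The map $\rho$ does not change a subsheaf away from the
node, so it pulls the universal subsheaf at $x_j$ back to $\pi^*\cE|_{x_j}$.
By (D3) and Proposition \ref{p:schubert}(a),
\[
  \int_{Q_{e,V'}}\bar\sigma_{\va_1}\cdots\bar\sigma_{\va_k}
  =\int_Z\pi^*\prod_jS_{\va_j}(\cE|_{x_j}^\vee).
\]
Lemma \ref{l:Z} and the projection formula finish the proof.
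\end{proof}

\subsection{Proof of Main Theorem (a)}

The numbers $I_{g,d}(\ua)$ are well defined by Lemma \ref{l:invariance}, and
they are symmetric. It remains to check the three identities of Lemma
\ref{l:axioms}.

Sum Proposition \ref{p:gluing} over $e$. If $C$ is connected, it has genus
$g-1$, and we obtain (T3). If $C=C_1\sqcup C_2$ with $p\in C_1$ and $q\in C_2$,
then $g=g_1+g_2$ and $Q_V=Q_{V|_{C_1}}\times Q_{V|_{C_2}}$. We place the points
for the list $\ua_i$ on $C_i$ and obtain (T2).

For (T1), take the trivial bundle on $\PP^1$ and impose general Schubert
conditions $\va$ and $\vb$ at $0$ and $\infty$. By Proposition
\ref{p:schubert}(b), a top intersection is a finite set of maps $\PP^1\to G$.
The connected group $\CC^*$ acts on this set by rescaling the source, so it
fixes every element, and all these maps are constant. Thus only
$Q_{0,\OO^N}=G$ contributes, and
$I_{0,0}(\va,\vb)=\langle\sigma_\va,\sigma_\vb\rangle=\delta_{\va^c,\vb}$.
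\qed

\begin{thebibliography}{Mac95}

\bibitem[Bel08]{Bel08} P.~Belkale, \emph{The strange duality conjecture for
generic curves}, J. Amer. Math. Soc. \textbf{21} (2008), 235--258.

\bibitem[Ber94]{Ber94} A.~Bertram, \emph{Towards a Schubert calculus for maps
from a Riemann surface to a Grassmannian}, Internat. J. Math. \textbf{5}
(1994), 811--825.

\bibitem[Ber97]{Ber97} A.~Bertram, \emph{Quantum Schubert calculus}, Adv. Math.
\textbf{128} (1997), 289--305.

\bibitem[Bho92]{Bho92} U.~Bhosle, \emph{Generalised parabolic bundles and
applications to torsionfree sheaves on nodal curves}, Ark. Mat. \textbf{30}
(1992), 187--215.

\bibitem[Deb26]{Deb26} A.~Debnath, \emph{Counting maximal subbundles on
singular curves}, arXiv:2611.36970.

\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the
space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969),
75--109.

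\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed.,
Springer, 1998.

\bibitem[Gol17]{Gol17} T.~Goller, \emph{A weighted topological quantum field
theory for Quot schemes on curves}, arXiv:1711.01405.

\bibitem[Hof10]{Hof10} N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over
a curve}, Affine flag manifolds and principal bundles, Birkh\"auser, 2010,
155--163.

\bibitem[Hol04]{Hol04} Y.~Holla, \emph{Counting maximal subbundles via
Gromov--Witten invariants}, Math. Ann. \textbf{328} (2004), 121--133.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KL74]{KL74} G.~Kempf and D.~Laksov, \emph{The determinantal formula of
Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem[Kle74]{Kle74} S.~Kleiman, \emph{The transversality of a general
translate}, Compositio Math. \textbf{28} (1974), 287--297.

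\bibitem[Lau88]{Lau88} G.~Laumon, \emph{Un analogue global du c\^one
nilpotent}, Duke Math. J. \textbf{57} (1988), 647--671.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MO07]{MO07} A.~Marian and D.~Oprea, \emph{Virtual intersections on the
Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136}
(2007), 81--113.

\bibitem[MO10]{MO10} A.~Marian and D.~Oprea, \emph{GL Verlinde numbers and the
Grassmann TQFT}, Port. Math. \textbf{67} (2010), 181--210.

\bibitem[NR93]{NR93} M.~S. Narasimhan and T.~R. Ramadas, \emph{Factorisation of
generalised theta functions. I}, Invent. Math. \textbf{114} (1993), 565--623.

\bibitem[PR03]{PR03} M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes},
Invent. Math. \textbf{152} (2003), 625--663.

\bibitem[ST97]{ST97} B.~Siebert and G.~Tian, \emph{On quantum cohomology rings
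of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math.
\textbf{1} (1997), 679--695.

\bibitem[Tu93]{Tu93} L.~Tu, \emph{Semistable bundles over an elliptic curve},
Adv. Math. \textbf{98} (1993), 1--26.

\bibitem[Wit95]{Wit95} E.~Witten, \emph{The Verlinde algebra and the cohomology
of the Grassmannian}, Geometry, topology, and physics, Int. Press, 1995,
357--422.

\end{thebibliography}

\end{document}
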